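\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[The conjectured constant in Littlewood's bound]{The conjectured constant in Littlewood's bound for the logarithmic derivative of Dirichlet $L$-functions over $\F_q[T]$, outside a small set}
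\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a non-principal character $\chi$ modulo $M\in\F_q[T]$, the Riemann Hypothesis gives $|(L'/L)(1,\chi)|\leq(2+o(1))\log\log|M|$, and the true constant is expected to be $1$. Let $p$ be the characteristic. We prove that the constant $1+\eps$ is admissible for all but $|\operatorname{rad}M|\,|M|^{\eta}$ characters, where $\eta=5p^{-\eps/(1+\eps)}$. For high prime powers in large characteristic, the number of exceptions is thus an arbitrarily small power of $|M|$, whereas the method of moments gives the exponent $1/(1+\eps)$. Outside the same set we also save a power in Littlewood's bound $(\log|M|)^{2-2\sigma}$ in the critical strip. The proof uses the polynomial Freiman--Ruzsa theorem and B\'ezout's inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a primitive Dirichlet character of large conductor $C$, and write $s=\sigma+\ie t$. By an argument of Littlewood~\cite{Littlewood}, the Generalized Riemann Hypothesis allows one to discard the primes beyond $(\log C)^{2+o(1)}$ from the Dirichlet series of $(L'/L)(s,\chi)$. This gives
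\begin{equation}\label{eq:Littlewood}
\left|\frac{L'}{L}(1,\chi)\right|\leq(2+o(1))\log\log C,\qquad \frac{L'}{L}(\sigma,\chi)\ll(\log C)^{2-2\sigma}
\end{equation}
for fixed $1/2<\sigma<1$. Ihara, Murty and Shimura~\cite{IMS} made the first estimate explicit. Chirre, Hagen and Simoni\v{c}~\cite{CHS} sharpened it to $2\log\log C-0.4989+o(1)$ and gave an explicit form of the second. For recent work on the lower order terms in the case of the zeta-function, see~\cite{CM,Small}.

These results leave the number $2$ in~\eqref{eq:Littlewood} untouched. Probabilistic models predict that only the primes up to $(\log C)^{1+o(1)}$ matter, so that the constant $2$ should be $1$ and the exponent $2-2\sigma$ should be $1-\sigma+o(1)$, see~\cite{GS,Montgomery}. The known $\Omega$-results at $s=1$ do have the constant $1$, see~\cite{MM,Yang}.

The same gap occurs over $\F_q[T]$, where the Riemann Hypothesis is a theorem of Weil; see~\cite{Darbar,Lumley} for extreme values in this setting. Fix $q=p^r$ with $p$ prime. Let $M\in\F_q[T]$ be monic of degree $n$, let $|M|=q^n$, and let $M_0$ be the product of the distinct primes dividing $M$. Weil's theorem gives~\eqref{eq:Littlewood} with $C=|M|$ for the non-principal characters modulo $M$, as well as $|L(1,\chi)|\leq 2e^{\gamma}\log_q n+O(1)$, where $\gamma$ is Euler's constant.

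Let $\cW$ be the group of characters modulo $M$ whose order is a power of $p$. It has order $|M/M_0|$ and index $\varphi(M_0)$. For $M=T^n$ it is the group of short interval characters, which are the analogues of the characters $a\mapsto a^{\ie t}$ of the integers. Throughout the paper we fix $0<\eps\leq1$ and put
\[
\eta=5p^{-\eps/(1+\eps)}.
\]
We always assume that $n$ is sufficiently large in terms of $q$ and $\eps$, and implied constants may depend on $q$, $\eps$ and $\sigma$. Our main result is the following.

\begin{theorem}\label{thm:one}
There is a set $\cE$ of characters modulo $M$, with at most $|M|^{\eta}$ elements in each coset of $\cW$, such that for all $\chi\notin\cE$ and all $t\in\R$ we have
\[
\left|\frac{L'}{L}(1+\ie t,\chi)\right|\leq(1+\eps)\log\log|M|
\]
and
\[
\left|L(1+\ie t,\chi)\right|\leq\frac{\varphi(M)}{|M|}\Big((1+\eps)e^{\gamma}\log_q n+O(1)\Big).
\]
In particular, $|\cE|\leq\varphi(M_0)|M|^{\eta}$, and $|\cE|\leq q|M|^{\eta}$ if $M=T^n$.
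\end{theorem}

To our knowledge, the best previous bound for the number of exceptions to an individual modulus is $|M|^{1/(1+\eps)+o(1)}$, which comes from high moments or the large sieve (see Remark~\ref{rem:moments}). That exponent is at least $1/2$ and is close to $1$ for small $\eps$. For any given $\eps$, our exponent $\eta$ tends to $0$ as $p$ grows.

The proof also shows that products of very small primes cannot concentrate in a residue class.

\begin{corollary}\label{cor:products}
Let $\cP$ be the set of primes of degree $\lceil(1+\eps)\log_q n\rceil$ that do not divide $M$. There is a constant $C_0=C_0(q,\eps)$ such that for $k\geq C_0n/\log n$ and every $a\in\F_q[T]$ we have
\[
\#\left\{(P_1,\ldots,P_k)\in\cP^k\colon P_1\cdots P_k\equiv a \bmod M\right\}\leq 2|M_0|\frac{|\cP|^k}{|M|^{1-\eta}}.
\]
\end{corollary}

Here unique factorization alone would save $|M|^{\eps/(1+\eps)-o(1)}$. Inside the critical strip we can lower the exponent in~\eqref{eq:Littlewood}, provided that $\eps<1$.

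\begin{theorem}\label{thm:strip}
There is a constant $c=c(q,\eps)>0$ such that, with the same set $\cE$, we have
\[
\frac{L'}{L}(\sigma+\ie t,\chi)\ll(\log|M|)^{(1+\eps)(1-\sigma)}+(\log|M|)^{2-2\sigma-c(2\sigma-1)}
\]
for all $\chi\notin\cE$, all $t\in\R$ and fixed $1/2<\sigma<1$.
\end{theorem}

Theorem~\ref{thm:strip} would be false without an exceptional set, see Remark~\ref{rem:exception}. Next, the constant $1$ in Theorem~\ref{thm:one} is the exact threshold.

\begin{theorem}\label{thm:sharp}
Let $M=T^n$. Then $|M|^{1-o(1)}$ characters modulo $M$ satisfy $|(L'/L)(1,\chi)|\geq(1-\eps)\log\log|M|$.
\end{theorem}

Our upper bounds come from a large values estimate for very short sums over primes. Let $\Lambda(F)=\deg P$ if $F$ is a power of a prime $P$, and $\Lambda(F)=0$ otherwise. Define
\[
b_d(\chi)=q^{-d}\sum_{\substack{F\ \mathrm{monic}\\ \deg F=d}}\Lambda(F)\chi(F).
\]
Weil's bound for $b_d(\chi)$ is trivial when $d\leq2\log_q n$.

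\begin{theorem}\label{thm:large}
There is a constant $c=c(q,\eps)$ with $0<c\leq\eps/2$ and the following property. Let $\cE$ be the set of characters $\chi$ modulo $M$ such that $|b_d(\chi)|\geq n^{-c}$ for some $d$ in the range
\begin{equation}\label{eq:range}
(1+\eps)\log_q n\leq d\leq3\log_q n.
\end{equation}
Then $\cE$ has at most $|M|^{\eta}$ elements in each coset of $\cW$.
\end{theorem}

We do not prove the full conjecture, which allows no non-principal exceptions on the $1$-line. Our theorems say nothing for squarefree moduli or in very small characteristic, and the method does not apply over the integers.

The proof of Theorem~\ref{thm:large} has two steps. If many characters have a large sum, then a large subgroup of characters has a coset in which such characters are abundant. For this we use the iteration of large spectra due to Bourgain, Glibichuk and Konyagin~\cite{BGK}, and the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao~\cite{GGMT}. The same combination, then conditional, appears in work of Ben-Sasson, Lovett and Ron-Zewi~\cite{BLR}.

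The second step is the main new one. It is a mean value estimate over an \emph{arbitrary} large group of characters of order $p$, where unique factorization is of no use. We write the orthogonality relations as a bilinear system, namely the key equation from the decoding of Goppa codes~\cite{Patterson}. Then we count its solutions by B\'ezout's inequality, in the spirit of Mordell~\cite{Mordell}.

The paper is arranged as follows. Section~\ref{sec:formula} contains the explicit formula and a description of characters of order $p$. Section~\ref{sec:values} gives a rank estimate, which is used in Section~\ref{sec:subgroup} to prove the mean value estimate. Theorem~\ref{thm:large} is proved in Section~\ref{sec:large}, its consequences in Section~\ref{sec:bounds}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{The explicit formula and characters of order $p$}\label{sec:formula}

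For non-principal $\chi$, the function $L(s,\chi)$ is a polynomial in $q^{-s}$ of degree less than $n$, and its inverse roots have modulus at most $\sqrt q$, see~\cite[Chapters 4 and 9]{Rosen}. Comparing with the Euler product, we get for $\sigma>1/2$ that
\begin{equation}\label{eq:explicit}
\frac{L'}{L}(s,\chi)=-\log q\sum_{d=1}^{\infty}b_d(\chi)q^{d(1-s)},\qquad \log L(s,\chi)=\sum_{d=1}^{\infty}\frac{b_d(\chi)}{d}q^{d(1-s)},
\end{equation}
where
\begin{equation}\label{eq:Weil}
|b_d(\chi)|\leq\min\left\{1,nq^{-d/2}\right\}.
\end{equation}

Write $Q=q^d$. For $x\in\F_Q$ let $F_x=\prod_{a=0}^{d-1}(T-x^{q^a})$, which equals $P^{d/\deg P}$ if $P$ is the minimal polynomial of $x$. Then
\begin{equation}\label{eq:points}
b_d(\chi)=\frac1Q\sum_{x\in X}\chi(F_x),\qquad X=\{x\in\F_Q\colon M(x)\neq0\}.
\end{equation}
The product $F_{x_1}\cdots F_{x_k}$ determines its $k$ factors up to order. Hence, for every polynomial $F$,
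\begin{equation}\label{eq:unique}
\#\left\{(x_1,\ldots,x_k)\in X^k\colon F_{x_1}\cdots F_{x_k}=F\right\}\leq k!\,d^k\leq n^k\qquad\text{if }kd\leq n.
\end{equation}

\begin{remark}\label{rem:moments}
Let $k=\lfloor n/d\rfloor$. Distinct monic polynomials of degree $kd$ are incongruent modulo $M$, so~\eqref{eq:unique} gives $\sum_{\chi}|b_d(\chi)|^{2k}\leq|M|(n/Q)^k$. In the range~\eqref{eq:range}, it follows that at most $|M|^{1/(1+\eps)+o(1)}$ characters have $|b_d(\chi)|\geq n^{-o(1)}$. This is the classical bound quoted in the introduction.
\end{remark}

Let $M_1=M/M_0$ and $N=rn$, so that $|M|=p^N$. Let $V$ be the space of $g\in\F_q[T]$ with $\deg g<\deg M_1$, and write $f_g=g/M_1$. Unless another field is named, dimensions and subspaces are taken over $\F_p$, and $\Tr$ is the trace down to $\F_p$. Thus $\dim V\leq N$. The formula
\[
\langle g,S\rangle=-\Tr\sum_{M_1(z)=0}\Res_{T=z}(f_gS)
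\]
defines a perfect $\F_p$-bilinear pairing between $V$ and $\F_q[T]/(M_1)$. Indeed, the sum of residues is the coefficient of $T^{\deg M_1-1}$ in the remainder of $gS$ modulo $M_1$. If $R\in\F_q(T)$ vanishes at infinity and has no pole at a zero of $M_1$, then the residue theorem gives
\begin{equation}\label{eq:residue}
\langle g,R\rangle=\Tr\sum_{R(z)=\infty}\Res_{T=z}(f_gR).
\end{equation}

Since $M_1$ divides both $M$ and $M'$, the map $F\mapsto F'/F$ is a homomorphism from $(\F_q[T]/(M))^{\times}$ to the additive group $\F_q[T]/(M_1)$. With $e_p(y)=e^{2\pi\ie y/p}$, we obtain for each $g\in V$ a character
\[
\psi_g(F)=e_p\left(\langle g,F'/F\rangle\right)
\]
in $\cW$. By~\eqref{eq:residue} we have $\psi_g(F_x)=e_p(\Tr f_g(x))$ for $x\in X$, the trace being taken from $\F_Q$.

\begin{lemma}\label{lem:index}
The group $\Psi=\{\psi_g\colon g\in V\}$ has index at most $p^{N/p}$ in $\cW$. The kernel of the map $g\mapsto f_g'$ on $V$ has dimension at most $N/p$.
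\end{lemma}

\begin{proof}
The order of $\Psi$ is the size of the image of $F\mapsto F'/F$, and there are $|\cW|$ classes $F$ modulo $M$ with $F\equiv1\bmod M_0$. So the index is at most the number of such classes with $F'\equiv0\bmod M_1$. Let $P^e$ exactly divide $M$, and let $z$ be a root of $P$. The class of $F$ modulo $P^e$ is determined by the coefficients $a_i\in\F_q(z)$ in
\[
F(z+y)\equiv1+a_1y+\cdots+a_{e-1}y^{e-1}\bmod y^e.
\]
The condition on $F'$ forces $a_i=0$ for $p\nmid i$, which leaves at most $|P|^{e/p}$ possibilities. Multiplying over $P$ proves the first claim.

If $f_g'=0$, then $f_g=u^p$ with $u\in\F_q(T)$. Here $u$ vanishes at infinity and its denominator divides $\prod_{P^e\|M}P^{\lfloor e/p\rfloor}$. There are at most $q^{n/p}$ such $u$.
\end{proof}

From now until the end of Section~\ref{sec:large}, the integer $d$ lies in the range~\eqref{eq:range}, and
\[
D=rd,\qquad\kappa=p^{-\eps/(1+\eps)}=\eta/5.
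\]
Theorem~\ref{thm:large} is trivial for $\eta\geq1$, so we assume that $\kappa<1/5$. Then
\begin{equation}\label{eq:parameters}
Q=p^D,\qquad\frac nQ\leq\kappa^D,\qquad|X|\geq Q-n\geq\frac Q2,\qquad\frac1p\leq\kappa^2\leq\frac{\kappa}{5}.
\end{equation}
All estimates will be uniform in $d$ and $M$.

\section{The values of a space of polynomials}\label{sec:values}

In this section we show that, at most points of $\F_Q$, the values of a large space of polynomials form a subspace of nearly full dimension. For a subspace $W$ of $\F_q[T]$ and $x\in\F_Q$, write $W(x)=\{u(x)\colon u\in W\}$.

\begin{lemma}\label{lem:values}
Fix $0<\theta\leq\eps/4$, and let $n$ be large also in terms of $\theta$. Let $W$ be a subspace of $\F_q[T]$ with $\dim W\geq\kappa n/2$, all of whose elements have degree less than $2n$. Then $\dim W(x)\geq(1-\theta)D$ for all but at most $Q^{1-\theta^2/40}$ elements $x\in\F_Q$.
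\end{lemma}

\begin{proof}
Put
\[
\mu=\lceil\log_p(2n)\rceil,\qquad j=\lfloor\theta D/2\rfloor,\qquad w=\lfloor\theta^2D/30\rfloor.
\]
By~\eqref{eq:range} we have $D/3\leq\mu\leq(1-\eps/2)D+2$. Hence $3w\leq\mu$, $\mu+j\leq D-3w$ and $j\leq p^w$. Define $e_\ell=\mu+j+2w(\ell-1)$ for $1\leq\ell\leq h$, where $h$ is the largest integer with $e_h\leq D-3w$. Thus $e_h>D-5w$.

Let $I$ be the set of integers $a$ with $j+w\leq a\leq D-5w$. For $a\in I$, let $\ell(a)$ be the least $\ell$ with $e_\ell\geq a$. We have $e_{\ell(a)}-a\leq\mu-w$ if $\ell(a)=1$, and $e_{\ell(a)}-a<2w$ otherwise. In both cases
\begin{equation}\label{eq:cover}
0\leq e_{\ell(a)}-a\leq\mu-w.
\end{equation}

We first construct auxiliary polynomials. Consider the space of all
\[
U=\sum_{\mathbf i}\mathbf y^{\mathbf i}u_{\mathbf i}(T),\qquad u_{\mathbf i}\in W,
\]
where $\mathbf y^{\mathbf i}$ runs over the monomials in $y_1,\ldots,y_h$ of degree less than $p^w$ in each variable. Its dimension is $p^{wh}\dim W$. Write $U^{[a]}=\sum_{\mathbf i}\mathbf y^{\mathbf i}u_{\mathbf i}(T)^{p^a}$.

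For each $a\in I$, we require that $U$ becomes zero under the single substitution $y_\ell=T^{p^{e_\ell-a}}$, where $\ell=\ell(a)$. By~\eqref{eq:cover}, the result of this substitution has degree less than $2p^{\mu}\leq4pn$ in $T$. So each $a$ imposes at most $4prn\,p^{w(h-1)}$ linear conditions over $\F_p$. The space $\cU$ of solutions therefore satisfies
\begin{equation}\label{eq:dimU}
\dim\cU\geq p^{wh}\left(\frac{\kappa n}{2}-\frac{4prDn}{p^{w}}\right)\geq p^{wh}j.
\end{equation}
We raise the coefficient of each monomial in the remaining variables $y$ to the power $p^a$, and then substitute for these variables too. This gives
\begin{equation}\label{eq:vanish}
U^{[a]}\left(T^{p^{e_1}},\ldots,T^{p^{e_h}},T\right)=0\qquad\text{for all }U\in\cU\text{ and }a\in I.
\end{equation}

Order the monomials in $\mathbf y$ lexicographically. For each monomial $\tau$, consider the elements of $\cU$ that involve no monomial larger than $\tau$. Their $\tau$-coefficients form a subspace of $W$, and the dimensions of these $p^{wh}$ subspaces add up to $\dim\cU$. By~\eqref{eq:dimU} we can choose $U_1,\ldots,U_j\in\cU$ with the same leading monomial $\tau$ and with leading coefficients $u_1,\ldots,u_j$ that are linearly independent over $\F_p$. Let
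\[
\Delta(\mathbf y,T)=\det\left(U_i^{[a]}\right)_{1\leq i\leq j,\ 0\leq a<j}.
\]
The coefficient of $\tau^j$ in $\Delta$ is the Moore determinant $\det(u_i^{p^a})$, which is non-zero by~\cite[Section 1.3]{Goss}. The degree of $\Delta$ is less than $p^{\mu+j}=p^{e_1}$ in $T$, and less than $jp^w\leq p^{2w}$ in each $y_\ell$. Its monomials therefore remain distinct under the substitution $y_\ell=T^{p^{e_\ell}}$. So
\[
\Delta_0(T)=\Delta\left(T^{p^{e_1}},\ldots,T^{p^{e_h}},T\right)
\]
is a non-zero polynomial, of degree less than $p^{e_h+2w}\leq p^{D-w}\leq Q^{1-\theta^2/40}$.

It remains to prove the bound for $\dim W(x)$ when $\Delta_0(x)\neq0$. For $a\in\mathbb Z/D\mathbb Z$, define $\lambda_a\colon W\to\F_Q$ by $\lambda_a(u)=u(x)^{p^a}$. Suppose that
\[
\sum_{0\leq a<j}c_a\lambda_a+\sum_{a\in I}c_a\lambda_a=0,\qquad c_a\in\F_Q.
\]
Apply this relation to each coefficient of $U_i$, multiply by the corresponding monomial evaluated at $y_\ell=x^{p^{e_\ell}}$, and add. The terms with $a\in I$ disappear by~\eqref{eq:vanish}. What is left is a linear system for $c_0,\ldots,c_{j-1}$ with determinant $\Delta_0(x)$. Hence $c_0=\cdots=c_{j-1}=0$. Raising a relation to the $p$-th power shifts all its indices by one modulo $D$, so the same conclusion holds after any cyclic shift of the indices.

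Now take $\lfloor D/(j+5w)\rfloor$ blocks of $j$ consecutive indices, starting at $0$, $j+5w$, $2(j+5w)$, and so on. If one block is shifted to start at $0$, then all the others lie in $I$. So the $\lambda_a$ with $a$ in the union of the blocks are linearly independent over $\F_Q$. They all factor through $W(x)$, and the $\F_p$-linear maps from $W(x)$ to $\F_Q$ form a space of dimension $\dim W(x)$ over $\F_Q$. Therefore
\[
\dim W(x)\geq j\left\lfloor\frac{D}{j+5w}\right\rfloor\geq D\left(1-\frac{5w}{j}\right)-j\geq(1-\theta)D.\qedhere
\]
\end{proof}

\section{The sum over a subgroup of characters}\label{sec:subgroup}

For $g\in V$ let
\[
B(g)=\frac{1}{|X|}\sum_{x\in X}\psi_g(F_x).
\]
We estimate a high moment of $B$ over a subspace about which we know only the dimension.

\begin{lemma}\label{lem:subgroup}
There is a constant $c_1=c_1(q,\eps)>0$ with the following property. Let $H$ be a subspace of $V$ with $\dim H\geq4\kappa N$, and let $k=\lfloor3\kappa n/d\rfloor$. Then for every $g_0\in V$ we have
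\[
\sum_{g\in g_0+H}|B(g)|^{2k}\leq|H|e^{-c_1n}.
\]
\end{lemma}

\begin{proof}
Let $H^{\perp}\subseteq\F_q[T]/(M_1)$ be the annihilator of $H$. Choose $x_1,\ldots,x_k$ independently and uniformly from $X$, and put $F=F_{x_1}\cdots F_{x_k}$. Let $\widetilde F$ be an independent copy of $F$. By orthogonality, the sum in the lemma is at most $|H|$ times the probability that $F'/F-\widetilde F'/\widetilde F\in H^{\perp}$. So it suffices to show, for every coset $\Sigma$ of $H^{\perp}$, that
\begin{equation}\label{eq:goal}
\mathbb P\left(F'/F\in\Sigma\right)\leq e^{-c_1n}.
\end{equation}
Put $\nu=kD$, so that $3\kappa N-D\leq\nu\leq3\kappa N$. Fix $0<\theta\leq\eps/4$, depending only on $p$ and $\eps$, so small that
\begin{equation}\label{eq:theta}
\left(\frac{ep}{2\theta}\right)^{2\theta}\leq1.05.
\end{equation}

We begin by discarding degenerate tuples. Let $W=\{M_1^2f_g'\colon g\in H\}$. This is a space of polynomials of degree less than $2n$, and $\dim W\geq(4\kappa-1/p)N$ by Lemma~\ref{lem:index}. For $0\leq i\leq k$, let $W_i$ be the subspace of $W$ vanishing at $x_1,\ldots,x_i$. By~\eqref{eq:parameters},
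\[
\dim W_i\geq\dim W-\nu\geq\kappa N/2.
\]
Call an index $i$ \emph{bad} if $\dim W_{i-1}(x_i)<(1-\theta)D$. By Lemma~\ref{lem:values}, whatever the values of $x_1,\ldots,x_{i-1}$, the index $i$ is bad with probability at most $2Q^{-\theta^2/40}$. Call the tuple \emph{regular} if it has at most $\theta k$ bad indices. Then
\begin{equation}\label{eq:irregular}
\mathbb P(\text{the tuple is not regular})\leq2^k\left(2Q^{-\theta^2/40}\right)^{\theta k}\leq p^{-\theta^3\nu/50}.
\end{equation}
For a regular tuple, the $\F_p$-linear map $g\mapsto(f_g'(x_1),\ldots,f_g'(x_k))$ from $H$ to $\F_Q^k$ has rank
\begin{equation}\label{eq:rank}
\sum_{i=1}^{k}\dim W_{i-1}(x_i)\geq(1-\theta)^2kD\geq(1-2\theta)\nu.
\end{equation}

Next we count the polynomials $F$ that arise from regular tuples and satisfy $F'/F\in\Sigma$. Each of them gives a solution of the system
\begin{equation}\label{eq:key}
FS\equiv F'\bmod M_1,\qquad F\text{ monic of degree }kd,\quad S\in\Sigma.
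\end{equation}
Choose affine coordinates over $\F_p$. Then $F$ has $\nu$ coordinates, and $S$ has $\nu'\leq N-\dim H\leq N-\nu$ coordinates. Every equation in~\eqref{eq:key} has degree at most one in each of these two groups of variables. We regard~\eqref{eq:key} as defining a scheme over $\F_p$.

Consider a solution that comes from a regular tuple. Its tangent space consists of the pairs $(\dot F,\dot S)$ with $\deg\dot F<kd$, $\dot S\in H^{\perp}$ and $\dot FS+F\dot S\equiv\dot F'\bmod M_1$. Since $F$ is invertible modulo $M_1$, the congruence says that $\dot S=(\dot F/F)'$. So the tangent space projects isomorphically onto the kernel of the map
\begin{equation}\label{eq:tangent}
\dot F\longmapsto\left(g\mapsto\langle g,(\dot F/F)'\rangle\right),
\end{equation}
which goes from a space of dimension $\nu$ to the dual of $H$. For any $\xi_1,\ldots,\xi_k\in\F_Q$ there is a polynomial $\dot F\in\F_q[T]$ of degree less than $kd$ with
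\[
\frac{\dot F}{F}=\sum_{i=1}^{k}\sum_{a=0}^{d-1}\frac{\xi_i^{q^a}}{T-x_i^{q^a}},
\qquad\text{and then}\qquad
\langle g,(\dot F/F)'\rangle=-\sum_{i=1}^{k}\Tr\left(\xi_if_g'(x_i)\right)
\]
by~\eqref{eq:residue}. The trace form on $\F_Q$ is non-degenerate, so~\eqref{eq:rank} shows that the map~\eqref{eq:tangent} has rank at least $(1-2\theta)\nu$. Thus the tangent space has some dimension $v\leq2\theta\nu$.

We can choose $v$ of the coordinates of $F$ so that the tangent space projects injectively onto them. After we add to~\eqref{eq:key} the equations prescribing these coordinates, our solution has zero tangent space. It is then an isolated solution over $\overline{\F}_p$. By~\eqref{eq:theta}, the number of possible enlarged systems is at most
\[
\sum_{v\leq2\theta\nu}\binom{\nu}{v}p^v\leq\left(\frac{ep}{2\theta}\right)^{2\theta\nu}\leq1.05^{\nu}.
\]

Homogenizing an enlarged system to bidegree $(1,1)$, we obtain the intersection of a linear space with the Segre embedding of $\mathbb P^{\nu}\times\mathbb P^{\nu'}$, which has degree $\binom{\nu+\nu'}{\nu}$. By B\'ezout's inequality~\cite[Example 8.4.2]{Fulton}, the number of irreducible components of the intersection of two projective varieties is at most the product of their degrees. Hence each enlarged system has at most
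\[
\binom{\nu+\nu'}{\nu}\leq\binom{N}{\nu}\leq\left(\frac{eN}{\nu}\right)^{\nu}\leq\left(\frac{0.91}{\kappa}\right)^{\nu}
\]
isolated solutions. Here we used that $\nu/N\to3\kappa$ and $e/3<0.91$. Altogether, there are at most $(0.96/\kappa)^{\nu}$ polynomials $F$ to be counted.

By~\eqref{eq:unique} and~\eqref{eq:parameters}, each of them occurs with probability at most $(n/|X|)^k\leq2^k\kappa^{\nu}$. Together with~\eqref{eq:irregular}, this gives
\[
\mathbb P\left(F'/F\in\Sigma\right)\leq2^k\,0.96^{\nu}+p^{-\theta^3\nu/50}.
\]
Since $k=o(\nu)$ and $\nu\gg n$, we obtain~\eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

We need two known facts from additive combinatorics. The first is the usual estimate for differences of large Fourier coefficients, compare~\cite[Section 4.6]{TV}.

\begin{lemma}\label{lem:pairs}
Let $\phi_1,\ldots,\phi_R$ be functions of modulus one on $X$, each with a mean value of modulus at least $\delta$. Then, for at least $\delta^2R^2/2$ pairs $(i,i')$, the mean value of $\phi_i\overline{\phi_{i'}}$ has modulus at least $\delta^2/2$.
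\end{lemma}

\begin{proof}
After multiplying the functions by constants of modulus one, we may assume that their mean values are positive. Writing $\mathbb E$ for the mean over $X$, the Cauchy--Schwarz inequality gives
\[
\delta^2R^2\leq\mathbb E\Big|\sum_i\phi_i\Big|^2\leq\sum_{i,i'}\left|\mathbb E\,\phi_i\overline{\phi_{i'}}\right|.
\]
The terms smaller than $\delta^2/2$ contribute at most $\delta^2R^2/2$, and every term is at most $1$.
\end{proof}

\begin{lemma}\label{lem:PFR}
There is a constant $C_1=C_1(p)$ with the following property. Let $\cA$ be a non-empty subset of a finite vector space over $\F_p$, and let $K\geq1$. Suppose that $a_1-a_2=a_3-a_4$ has at least $|\cA|^3/K$ solutions in $\cA$. Then there is a subspace $H$ with $|H|\leq|\cA|$, one of whose cosets contains at least $(2K)^{-C_1}|\cA|$ elements of $\cA$.
\end{lemma}

\begin{proof}
By the Balog--Szemer\'edi--Gowers theorem~\cite[Section 2.5]{TV}, there is a subset $\cA'\subseteq\cA$ with $|\cA'|\geq|\cA|/K'$ and $|\cA'+\cA'|\leq K'|\cA'|$, where $K'=(2K)^{O(1)}$. By~\cite[Theorem 1.1]{GGMT}, a set $\cA'$ with this doubling in an abelian group of exponent $p$ is covered by $(2K')^{O(p^3)}$ cosets of a subgroup of size at most $|\cA'|$. We take the coset that contains the most elements of $\cA'$.
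\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\Spec(\delta)=\{g\in V\colon|B(g)|\geq\delta\}$. Let $c_1$ and $k$ be as in Lemma~\ref{lem:subgroup}, and let $C_1$ be as in Lemma~\ref{lem:PFR}. We choose first an integer $J$ and then $0<c\leq\eps/2$, both depending only on $q$ and $\eps$, such that
\begin{equation}\label{eq:choice}
\frac{2C_1}{J}\leq\frac{\kappa}{2},\qquad q^{2C_1/J}\leq e^{c_1/3},\qquad q^{2^{J+3}c}\leq e^{c_1/3}.
\end{equation}
We claim that
\begin{equation}\label{eq:spec}
\left|\Spec\left(n^{-3c}\right)\right|\leq p^{9\kappa N/2}.
\end{equation}

Suppose that this fails. Put $\delta_0=n^{-3c}$ and $\delta_{i+1}=\delta_i^2/2$, so that $\delta_J\geq n^{-2^{J+2}c}$. The sets $\Spec(\delta_i)$ increase with $i$, and their sizes lie between $1$ and $p^N$. So there is an $i<J$ with $|\Spec(\delta_{i+1})|\leq p^{N/J}|\Spec(\delta_i)|$. Let $\cA=\Spec(\delta_i)$.

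By Lemma~\ref{lem:pairs}, at least $\delta_{i+1}|\cA|^2$ pairs of elements of $\cA$ have their difference in $\Spec(\delta_{i+1})$. By the Cauchy--Schwarz inequality, the number of solutions of $a_1-a_2=a_3-a_4$ in $\cA$ is at least
\[
\frac{\delta_{i+1}^2|\cA|^4}{|\Spec(\delta_{i+1})|}\geq\delta_J^2\,p^{-N/J}|\cA|^3\geq2p^{-2N/J}|\cA|^3.
\]
Lemma~\ref{lem:PFR} now gives a subspace $H$ and an element $g_0$ with
\[
|\cA|\geq|H|\geq|\cA\cap(g_0+H)|\geq p^{-2C_1N/J}|\cA|.
\]
Since $|\cA|>p^{9\kappa N/2}$, the first condition in~\eqref{eq:choice} shows that $\dim H\geq4\kappa N$. So Lemma~\ref{lem:subgroup} applies, and
\[
p^{-2C_1N/J}|\cA|\,\delta_J^{2k}\leq\sum_{g\in g_0+H}|B(g)|^{2k}\leq|\cA|e^{-c_1n}.
\]
On the other hand, $k\leq n/\log_q n$, so that $\delta_J^{2k}\geq q^{-2^{J+3}cn}$. By~\eqref{eq:choice}, the left-hand side is at least $|\cA|e^{-2c_1n/3}$. This contradiction proves~\eqref{eq:spec}.

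Now suppose that a coset of $\Psi$, in the group of all characters modulo $M$, contains $R\geq1$ characters with $|b_d(\chi)|\geq n^{-c}$. By~\eqref{eq:points} we may apply Lemma~\ref{lem:pairs} to the functions $x\mapsto\chi(F_x)$ with $\delta=n^{-c}$. For one of these characters $\chi'$, there are then at least $n^{-2c}R/2$ characters $\chi$ such that $\chi\overline{\chi'}=\psi_g$ for some $g\in\Spec(n^{-2c}/2)$. Since $n^{-2c}/2\geq n^{-3c}$, it follows from~\eqref{eq:spec} that $R\leq2n^{2c}p^{9\kappa N/2}$.

By Lemma~\ref{lem:index} and~\eqref{eq:parameters}, each coset of $\cW$ is a union of at most $p^{\kappa N/5}$ cosets of $\Psi$. Summing over these and over $d$, we find that it contains at most
\[
6n^{2c}(\log_q n)\,p^{4.7\kappa N}\leq p^{5\kappa N}=|M|^{\eta}
\]
elements of $\cE$.
\end{proof}

\section{Proof of Theorems~\ref{thm:one} and~\ref{thm:strip}}\label{sec:bounds}

The two theorems and the corollary are trivial if $\eta\geq1$, so we may assume that $p>25$. Let $\cE$ and $c$ be as in Theorem~\ref{thm:large}, and write $m=\log_q n$. The principal character belongs to $\cE$. Hence~\eqref{eq:explicit} and~\eqref{eq:Weil} hold for every $\chi\notin\cE$.

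\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\chi\notin\cE$ and $Y=\lfloor(1+\eps)m\rfloor$. We have
\begin{equation}\label{eq:tail}
\sum_{d>Y}|b_d(\chi)|\leq3mn^{-c}+\sum_{d>3m}nq^{-d/2}\ll n^{-c/2}.
\end{equation}
So~\eqref{eq:explicit} gives $|(L'/L)(1+\ie t,\chi)|\leq(1+\eps)\log n+O(n^{-c/2})$. The first estimate follows, because $\log\log|M|=\log n+\log\log q$ and $\log\log q>0$.

For the second estimate, we use~\eqref{eq:tail} and the fact that $\chi$ vanishes on the primes dividing $M$. This gives
\[
\log|L(1+\ie t,\chi)|\leq\sum_{d\leq Y}\frac1d-\sum_{P\mid M}\ \sum_{i\leq Y/\deg P}\frac{1}{i|P|^i}+O\left(n^{-c/2}\right).
\]
Completing the inner sums costs $O(nq^{-Y})=O(n^{-\eps})$. Therefore
\[
\log|L(1+\ie t,\chi)|\leq\log Y+\gamma+\log\frac{\varphi(M)}{|M|}+O\left(\frac1Y\right),
\]
and we exponentiate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:products}]
Let $d=\lceil(1+\eps)m\rceil$ and $Q=q^d$. All but $O(n+\sqrt Q)$ elements of $\F_Q$ are roots of primes in $\cP$. By~\eqref{eq:points}, the mean value of $\chi$ on $\cP$ is therefore $b_d(\chi)+O(n^{-\eps/2})$. For $\chi\notin\cE$ this has modulus at most $n^{-c/2}$. Take $C_0=2c^{-1}\log q$, so that $n^{-ck/2}\leq1/|M|$. By orthogonality, the proportion of tuples with product in a given class is at most
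\[
\frac{|\cE|+1}{\varphi(M)}\leq\frac{2\varphi(M_0)|M|^{\eta}}{\varphi(M)}=\frac{2|M_0|}{|M|^{1-\eta}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Note that $2+2c\leq3$. We split the sum in~\eqref{eq:explicit} at $(1+\eps)m$ and at $(2+2c)m$. In the middle range we use $|b_d(\chi)|<n^{-c}$, and in the other two we use~\eqref{eq:Weil}. This gives
\begin{align*}
\frac{L'}{L}(\sigma+\ie t,\chi)&\ll\sum_{d\leq(1+\eps)m}q^{d(1-\sigma)}+n^{-c}\sum_{d\leq(2+2c)m}q^{d(1-\sigma)}+n\sum_{d>(2+2c)m}q^{d(1/2-\sigma)}\\
&\ll n^{(1+\eps)(1-\sigma)}+n^{2-2\sigma-c(2\sigma-1)}.
\end{align*}
Since $\log|M|=n\log q$, the proof is complete.
\end{proof}

\begin{remark}\label{rem:exception}
Exceptions to Theorem~\ref{thm:strip} come from trace forms of the kind studied by van der Geer and van der Vlugt~\cite{GV}. Let $M=T^n$ with $n=q^{j+1}+2$, and choose $g$ so that $f_g=T^{-q^{j+1}-1}-T^{-q^j-1}$. The character $\psi_g$ is non-principal, since $\psi_g(1+aT^{n-1})=e_p(-\Tr a)$ for $a\in\F_q$. For non-zero $x\in\F_{q^{2j+1}}$, the elements $x^{q^j+1}$ and $x^{q^{j+1}+1}$ are conjugate. Hence $b_{2j+1}(\psi_g)=1-q^{-2j-1}$. Reading~\eqref{eq:explicit} as a Fourier series in $t$, we obtain $\max_t|(L'/L)(\sigma+\ie t,\psi_g)|\gg n^{2-2\sigma}$.
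\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We use the classical device of prescribing the character at small primes. Let $m=\log_q n$ and $Y=\lfloor(1-\eps/2)m\rfloor$. Let $\cW_0$ be the group of $\chi\in\cW$ with $\chi(P)=1$ for all primes $P\neq T$ of degree at most $Y$. There are at most $2q^Y$ such primes, and the exponent of $\cW$ is at most $pn$. So $\cW_0$ has index at most $(pn)^{2q^Y}=q^{o(n)}$ in $\cW$, and $|\cW_0|=|M|^{1-o(1)}$.

For $\chi\in\cW_0$ and $d\leq Y$ we have $b_d(\chi)=1-q^{-d}$. For every $F$, the mean value of $\chi(F)$ over $\cW_0$ is $0$ or $1$, so the mean value of each $b_d(\chi)$ is non-negative. Hence the function
\[
Z(\chi)=\operatorname{Re}\sum_{d\leq3m}b_d(\chi)
\]
has mean value at least $Y-1$ on $\cW_0$. As $Z(\chi)\leq3m$, a proportion at least $\eps/20$ of the characters in $\cW_0$ satisfy $Z(\chi)\geq(1-3\eps/4)m$. For each non-principal one,~\eqref{eq:explicit} and~\eqref{eq:Weil} give
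\[
\left|\frac{L'}{L}(1,\chi)\right|\geq\left(1-\frac{3\eps}{4}\right)\log n-O(1)\geq(1-\eps)\log\log|M|.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR}
E.~Ben-Sasson, S.~Lovett and N.~Ron-Zewi,
\newblock An additive combinatorics approach relating rank to communication complexity,
\newblock J. ACM 61 (2014), no.~4, Art.~22.

\bibitem{BGK}
J.~Bourgain, A.~A.~Glibichuk and S.~V.~Konyagin,
\newblock Estimates for the number of sums and products and for exponential sums in fields of prime order,
\newblock J. London Math. Soc. (2) 73 (2006), 380--398.

\bibitem{CHS}
A.~Chirre, M.~V.~Hagen and A.~Simoni\v{c},
\newblock Conditional estimates for the logarithmic derivative of Dirichlet $L$-functions,
\newblock Indag. Math. (N.S.) 35 (2024), 14--27.

\bibitem{CM}
A.~Chirre and B.~Molero Ravines,
\newblock Explicit conditional bounds for $\zeta(s)$ at the edge of the critical strip,
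\newblock preprint, arXiv:2602.06199 (2026).

\bibitem{Darbar}
P.~Darbar,
\newblock On the distribution and maximal behavior of $L(1,\chi_D)$ over hyperelliptic curves,
\newblock preprint, arXiv:2511.14012 (2025).

\bibitem{Fulton}
W.~Fulton,
\newblock {\it Intersection theory}, 2nd ed.,
\newblock Springer, Berlin, 1998.

\bibitem{GV}
G.~van der Geer and M.~van der Vlugt,
\newblock Reed--Muller codes and supersingular curves. I,
\newblock Compositio Math. 84 (1992), 333--367.

\bibitem{Goss}
D.~Goss,
\newblock {\it Basic structures of function field arithmetic},
\newblock Springer, Berlin, 1996.

\bibitem{GGMT}
W.~T.~Gowers, B.~Green, F.~Manners and T.~Tao,
\newblock Marton's conjecture in abelian groups with bounded torsion,
\newblock arXiv:2404.02244 (2024).

\bibitem{GS}
A.~Granville and K.~Soundararajan,
\newblock Extreme values of $|\zeta(1+it)|$,
\newblock in {\it The Riemann zeta function and related themes}, Ramanujan Math. Soc. Lect. Notes Ser. 2, 2006, 65--80.

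\bibitem{IMS}
Y.~Ihara, V.~K.~Murty and M.~Shimura,
\newblock On the logarithmic derivatives of Dirichlet $L$-functions at $s=1$,
\newblock Acta Arith. 137 (2009), 253--276.

\bibitem{Littlewood}
J.~E.~Littlewood,
\newblock On the class-number of the corpus $P(\sqrt{-k})$,
\newblock Proc. London Math. Soc. (2) 27 (1928), 358--372.

\bibitem{Lumley}
A.~Lumley,
\newblock Complex moments and the distribution of values of $L(1,\chi_D)$ over function fields with applications to class numbers,
\newblock Mathematika 65 (2019), 236--271.

\bibitem{Montgomery}
H.~L.~Montgomery,
\newblock Extreme values of the Riemann zeta function,
\newblock Comment. Math. Helv. 52 (1977), 511--518.

\bibitem{Mordell}
L.~J.~Mordell,
\newblock On a sum analogous to a Gauss's sum,
\newblock Q. J. Math. 3 (1932), 161--167.

\bibitem{MM}
M.~Mourtada and V.~K.~Murty,
\newblock Omega theorems for $\frac{L'}{L}(1,\chi_D)$,
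\newblock Int. J. Number Theory 9 (2013), 561--581.

\bibitem{Patterson}
N.~J.~Patterson,
\newblock The algebraic decoding of Goppa codes,
\newblock IEEE Trans. Inform. Theory 21 (1975), 203--207.

\bibitem{Rosen}
M.~Rosen,
\newblock {\it Number theory in function fields},
\newblock Graduate Texts in Mathematics 210, Springer, New York, 2002.

\bibitem{TV}
T.~Tao and V.~H.~Vu,
\newblock {\it Additive combinatorics},
\newblock Cambridge Studies in Advanced Mathematics 105, Cambridge University Press, 2006.

\bibitem{Yang}
D.~Yang,
\newblock Omega theorems for logarithmic derivatives of zeta and $L$-functions,
\newblock preprint, arXiv:2311.16371 (2023).

\bibitem{Small}
Small values of zeta and $L$-functions for $1/2<\sigma\leq1$,
\newblock preprint, arXiv:2612.28127 (2026).

\end{thebibliography}

\end{document}
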